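# Decomposing and Counting the Perfect Matchings of Uniformable Balanced Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced hypergraphs are Berge's generalisation of bipartite graphs. We prove that the perfect matchings of a uniform, or merely uniformable, balanced hypergraph can be assembled from those of bipartite graphs. As a consequence, their generating polynomial is computed from permanents by polynomially many additions and multiplications. This extends the approximation scheme of Jerrum, Sinclair and Vigoda from bipartite graphs to all uniform balanced hypergraphs, with no bound on edge sizes or degrees. It also gives an exact counting algorithm when the incidence graph is planar.

Without balance, we show that recognising hyperbricks is NP-hard already for 3-uniform hypergraphs. Under the usual complexity assumptions, this answers two questions of Beckenbach, Hatzel and Wiederrecht in the negative.

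## 1 Introduction

A *perfect matching* of a hypergraph is a set of edges that partitions its vertices. A connected hypergraph with at least one edge is *matching covered* if each edge lies in a perfect matching. The *cut* with *shore* $S$ consists of the edges meeting both $S$ and its complement. It is *tight* if every perfect matching has exactly one edge in it, and *trivial* if $S$ or its complement is a single vertex.

Tight cuts break a matching covered graph into bricks and braces [7, 16], the braces being the bipartite pieces. Beckenbach, Hatzel and Wiederrecht [2] extended this decomposition and its uniqueness to uniformable hypergraphs. They call a matching covered, uniformable hypergraph without non-trivial tight cuts a *hyperbrick*. They asked whether hyperbricks have a structural characterisation and whether non-trivial tight cuts can be found in polynomial time. They also proposed extending the theory of braces to balanced hypergraphs.

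Existence and optimisation of perfect matchings in balanced hypergraphs are handled by linear programming [3, 8]. Counting is much less understood. Jerrum, Sinclair and Vigoda [10] gave a fully polynomial randomised approximation scheme (FPRAS) for bipartite graphs, and one for all graphs appeared recently [18, 15]. For hypergraphs there are schemes for all matchings in certain sparse classes [13], and for perfect matchings weighted towards a given one [1]. On the other hand, Guo and Jerrum [9] showed that counting the vertices of totally unimodular 0/1 polytopes is #BIS-hard. Here #BIS is the problem of counting independent sets in bipartite graphs, for which no FPRAS is known [6]. To our knowledge, no FPRAS was known for perfect matchings even in 3-uniform balanced hypergraphs.

**Contribution.** Tight cuts alone do not reduce balanced hypergraphs to graphs. For instance, the rows and columns of a $3\times3$ grid form a balanced hyperbrick. We use two other separations, *star splits* and *2-joins*, and show that in the uniformable case perfect matchings can be glued across them as they can across a tight cut.

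**Theorem 2.11.** *A matching covered, uniformable, balanced hypergraph without twins is a single edge, a bipartite graph or the dual of a bipartite graph, or it has a star split or a 2-join.*

In Section 3 we turn this into a polynomial reduction to permanents, which gives our main result.

**Theorem 4.1.** *There is an FPRAS for the number of perfect matchings of a uniformable balanced hypergraph, also with non-negative rational edge weights.*

Both hypotheses matter. Without balance, even the existence of a perfect matching is NP-complete [12]. Without uniformability the problem is #BIS-hard: the dual of a bipartite graph $G$ together with all singleton edges is balanced, and its perfect matchings correspond to the independent sets of $G$.

Section 4 also treats planar counting and exact matching, and it settles the two questions of [2].

**Theorem 4.3.** *It is NP-hard to decide whether a matching covered 3-uniform hypergraph is a hyperbrick.*

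The proof of Theorem 2.11 uses the decomposition theorems of Conforti, Cornuéjols and Rao [4] and of Seymour [20]. In general, perfect matchings can meet the cutsets of [4] in exponentially many ways. Our main observation is that uniformability leaves at most one way per edge. The counting modulo 1 behind this extends the divisibility argument for tight cuts in [2].

### 1.1 Preliminaries

A hypergraph $H=(V,E)$ may have parallel edges, and $\delta(v)$ is the set of edges containing $v$. We call $H$ *uniformable* if there is $y\colon V\to\mathbb Q_{>0}$ with
$$y(e):=\sum_{v\in e}y(v)=1\qquad\text{for all }e\in E.$$
Up to scaling, this is the definition of [2]. The letter $y$ always denotes such a function.

The *incidence graph* $I(H)$ has the *nodes* $V\cup E$, with $v$ adjacent to $e$ if $v\in e$. Vertices and edges are the two *kinds* of nodes, and exchanging them gives the *dual* of $H$. We write $N(p)$ for the neighbourhood of a node $p$. Distinct nodes with the same neighbourhood are *twins*.

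A *hole* is a chordless cycle of $I(H)$, and $H$ is *balanced* if every hole has length divisible by four. An *exact transversal* is a set of vertices meeting each edge exactly once.

**Theorem 1.1** (Berge [3]; Fulkerson, Hoffman and Oppenheim [8]). *If $A$ is the incidence matrix of a balanced hypergraph, then all vertices of $\{x\ge0 : Ax=\mathbf 1\}$ are integral.*

We call $H$ *admissible* if it is matching covered, uniformable and balanced.

**Proposition 1.2.** *A connected balanced hypergraph with at least one edge is admissible if and only if every edge lies in a perfect matching and every vertex lies in an exact transversal. In that case its dual is admissible, and $N(p)\subseteq N(q)$ implies $N(p)=N(q)$.*

*Proof.* By Theorem 1.1 for the dual, $y$ is a convex combination of exact transversals, so these cover $V$. Conversely, if they cover $V$, their average is a suitable $y$. The condition is self-dual. As $y>0$, no edge properly contains another, and the same holds in the dual. ∎

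Deleting one of two twins preserves admissibility. An admissible hypergraph without twins is *reduced*. In a reduced hypergraph, no node has its neighbourhood contained in that of another.

### 1.2 Gluing

The following notion isolates the property of tight cut contractions that we need. An edge keeps its name when it is restricted to fewer vertices or contracted.

**Definition 1.3.** A hypergraph $H$ is *glued from* $H_1,\dots,H_k$ if there are

- pairwise disjoint sets $E_i\subseteq E(H)\cap E(H_i)$ and vertices $v_i\in V(H_i)$,
- a set $\Sigma$ of *states*, and
- for each $\sigma\in\Sigma$, sets $F_i(\sigma)\subseteq\delta_{H_i}(v_i)$ and a set $K(\sigma)\subseteq E(H)\setminus\bigcup_iE_i$ with at most one element,

such that
$$(\sigma,M_1,\dots,M_k)\longmapsto K(\sigma)\cup\bigcup_i(M_i\cap E_i)$$
is a bijection onto the perfect matchings of $H$. Here $\sigma$ ranges over $\Sigma$, and $M_i$ ranges over the perfect matchings of $H_i$ that meet $F_i(\sigma)$.

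For example, a hypergraph is glued from the two contractions of a tight cut, with the edges of the cut as states.

## 2 The Decomposition

In this section we introduce the two separations and show that each is a gluing of admissible hypergraphs. We then prove that together they suffice.

**Definition 2.1.** Let $v\in e\in E$. The *pieces* of $(v,e)$ are the components of $I(H)-(N(v)\cup N(e))$. The pair $(v,e)$ is a *star split* if it has at least two pieces.

Let $V_P$ and $E_P$ be the vertices and edges of a piece $P$. Let $R_P\subseteq e\setminus\{v\}$ and $D_P\subseteq\delta(v)\setminus\{e\}$ be the vertices and edges outside $P$ that have a neighbour in $P$. The *block* $H_P$ is the hypergraph whose incidence graph is induced by $P\cup R_P\cup D_P\cup\{v,e\}$.

We begin with a standard three-path argument.

**Lemma 2.2.** *Let $H$ be balanced, $u\in e$ and $f\in\delta(v)$ with $u\notin f$. At most one piece $P$ has both $u\in R_P$ and $f\in D_P$.*

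*Proof.* A shortest path from $u$ to $f$ with interior in $P$ forms a hole together with $v$ and $e$, so its length is $1$ modulo $4$. Two such paths through different pieces would form a hole of length $2$ modulo $4$. ∎

**Lemma 2.3.** *If $H$ is admissible, then the blocks of a star split $(v,e)$ are admissible, and $H$ is glued from them with $\Sigma=\delta(v)$.*

*Proof.* Let $M$ be a perfect matching and $f$ its edge at $v$. For a piece $P$, the edges of $M\cap E_P$ cover exactly $V_P\setminus f$ and some set $U_P\subseteq R_P\setminus f$. Hence
$$y(V_P)-y(f\cap V_P)+y(U_P)=|M\cap E_P|\in\mathbb Z.$$
A perfect matching containing $e$ shows that $y(V_P)$ is an integer. Both $y(f\cap V_P)$ and $y(U_P)$ lie in $[0,1)$, because $f$ and $e$ also contain $v$. Therefore
$$y(U_P)=y(f\cap V_P).\tag{1}$$

If $f\notin D_P$, then (1) gives $U_P=\emptyset$. Now let $f\in D_P$ and $u\in R_P\setminus f$. The edge of $M$ covering $u$ lies in some piece $Q$. Then $u\in U_Q$, so $f\in D_Q$ by (1), and $Q=P$ by Lemma 2.2. Thus $M\cap E_P$ covers exactly
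$$W_P(f):=\begin{cases}(V_P\cup R_P)\setminus f&\text{if }f\in D_P,\\ V_P&\text{otherwise.}\end{cases}$$
This set depends only on $f$. Every $f\in\delta(v)$ lies in a perfect matching, so $f$ and the sets $W_P(f)$ partition $V$.

Put $F_P(f)=\{f\}$ if $f\in D_P$, and $F_P(f)=\{e\}$ otherwise. The perfect matchings of $H_P$ meeting $F_P(f)$ consist of this edge and a subset of $E_P$ that partitions $W_P(f)$. So Definition 1.3 holds with the sets $E_P$, with $v_P=v$ and with $K(f)=\{f\}$. This also shows that every edge of $H_P$ lies in a perfect matching.

The graph $I(H_P)$ is a connected induced subgraph of $I(H)$, so $H_P$ is matching covered and balanced. Finally, keep $y$ on $V_P\cup R_P$ and give $v$ the weight $1-y(R_P)>0$. Then $e$ and the edges of $E_P$ have weight 1 in $H_P$. So does each $f\in D_P$, since (1) says $y(f\cap V_P)=y(R_P\setminus f)$. ∎

For a partition $(X_1,X_2)$ of the nodes, let $\Gamma$ be the graph formed by the incidences between $X_1$ and $X_2$, without isolated nodes. The next separation and its blocks are modelled on those of Cornuéjols and Cunningham [5].

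**Definition 2.4.** The partition is a *2-join* if $|X_1|,|X_2|\ge6$, the graph $\Gamma$ has exactly two components, both are complete bipartite, and every node of $\Gamma$ has a neighbour on its own side.

We call the two components the *bundles* $\alpha$ and $\beta$. A bundle $\gamma$ consists of a set $E_\gamma$ of edges on one side and a set $V_\gamma$ of vertices on the other. The *state* of a perfect matching $M$ is $\sigma=(\sigma_\alpha,\sigma_\beta)\in\{0,1\}^2$, where $\sigma_\gamma=|M\cap E_\gamma|$. States of exact transversals are defined dually.

**Lemma 2.5.** *Let $(X_1,X_2)$ be a 2-join of an admissible hypergraph. Its perfect matchings have exactly two states, and these differ in both coordinates. The same holds for its exact transversals.*

*Proof.* If $M$ has state $\sigma$, then
$$y(V\cap X_1)=|M\cap X_1|\pm\sigma_\alpha\,y(V_\alpha)\pm\sigma_\beta\,y(V_\beta),$$
where the sign for $\gamma$ is negative exactly when $E_\gamma\subseteq X_1$. The edges of $E_\gamma$ have vertices outside $V_\gamma$, so $0<y(V_\gamma)<1$. Reading the equation modulo 1, we see that two states agreeing in one coordinate agree in both.

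Both values of $\sigma_\alpha$ occur. Indeed, a vertex of $V_\alpha$ lies in an edge of $E_\alpha$ and in an edge outside $E_\alpha$, and each of these extends to a perfect matching. The last statement follows by duality. ∎

Choose perfect matchings $M,M'$ of different states and exact transversals $T,T'$ of different states. Consider the subgraph of $I(H)$ induced by $(M\triangle M')\cup(T\triangle T')$. In it, a node of $M\triangle M'$ has either no neighbour, or exactly one in $T\setminus T'$ and one in $T'\setminus T$. The dual statement holds as well. So the subgraph consists of holes and isolated nodes.

By Lemma 2.5, it contains exactly one node from each of $E_\alpha,V_\alpha,E_\beta,V_\beta$. It therefore has exactly two incidences between the sides, and these lie on a common hole $C$. Each $Q_i:=C\cap X_i$ is a path with one end in each bundle and no inner node in a bundle.

The *block* $H_1$ is obtained from the subgraph induced by $X_1\cup Q_2$ by suppressing four consecutive inner nodes of $Q_2$ at a time, until a path $Q_2'$ with at most five nodes remains. The block $H_2$, on the nodes $X_2\cup Q_1'$, is defined symmetrically.

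**Lemma 2.6.** *If $H$ is admissible, then the blocks of a 2-join are admissible, and $H$ is glued from them with two states.*

*Proof.* Let $X$ be a side or one of the above paths, and let $\sigma\in\{0,1\}^2$. A *$\sigma$-part* of $X$ is a set $L$ of edges in $X$ with two properties:

- $|L\cap E_\gamma|=\sigma_\gamma$ whenever $E_\gamma$ meets $X$;
- $L$ covers no vertex of $X\cap V_\gamma$ if $\sigma_\gamma=1$, and covers every other vertex of $X$ exactly once.

The perfect matchings of $H$ of state $\sigma$ are the unions of a $\sigma$-part of $X_1$ and a $\sigma$-part of $X_2$. The same is true for $H_1$ with $Q_2'$ in place of $X_2$.

Along $Q_2$, the value $\sigma_\alpha$ determines one after another which edges belong to a part, and finally it determines $\sigma_\beta$. So $Q_2$ has parts for exactly two vectors $\sigma$, one part for each. The parts $M\cap Q_2$ and $M'\cap Q_2$ show that these vectors are the two states of $H$. Suppressing four consecutive nodes does not change the two vectors.

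Hence the perfect matchings of $H_1$ correspond bijectively to the pairs formed by a state $\sigma$ of $H$ and a $\sigma$-part of $X_1$. The same holds for $H_2$. This gives Definition 1.3 with $E_i=E\cap X_i$ and $K(\sigma)=\emptyset$. For $v_i$ we take a vertex of $V_\alpha$ in $H_i$. The set $F_i(\sigma)$ is $\delta_{H_i}(v_i)\cap E_\alpha$ if $\sigma_\alpha=1$, and $\delta_{H_i}(v_i)\setminus E_\alpha$ otherwise.

Every edge in $X_1$ lies in a part for some state of $H$, and so does every edge in $Q_2'$. Thus every edge of $H_1$ lies in a perfect matching. The construction of $C$ is self-dual, so every vertex of $H_1$ lies in an exact transversal.

The block is connected, as every component of $I(H)[X_1]$ meets a bundle. Reinserting the suppressed nodes turns any hole of $H_1$ into a hole of $H$ of the same length modulo 4. So $H_1$ is admissible by Proposition 1.2, and likewise $H_2$. ∎

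It remains to find one of these separations. Let $A$ be the incidence matrix of $H$, with rows indexed by $V$. The *order* of a partition $(X_1,X_2)$ is
$$\operatorname{rank}A[V\cap X_1,E\cap X_2]+\operatorname{rank}A[V\cap X_2,E\cap X_1].$$
This is the connectivity function of the matroid represented by $A$ with an identity matrix appended. It also equals the sum of the ranks of the biadjacency matrices of the components of $\Gamma$.

**Lemma 2.7.** *Let $H$ be reduced, and let $(X_1,X_2)$ have order $\rho\in\{1,2\}$ with $|X_1|,|X_2|\ge2^\rho$. If $\Gamma$ is connected, then $H$ has a star split.*

*Proof.* As $\Gamma$ is connected, its nodes on either side are all of one kind. We claim that some node of $\Gamma$ is adjacent to all nodes of $\Gamma$ on the other side.

A space of dimension $\rho$ projects injectively onto some $\rho$ coordinates, so it contains at most $2^\rho-1$ non-zero 0/1 vectors. The biadjacency matrix of $\Gamma$ therefore has at most three distinct columns. If there is one, then $\Gamma$ is complete bipartite. If there are two, connectivity gives a row of ones. If there are three, one of them is the sum of the other two and hence is a column of ones. This proves the claim.

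Say $c\in X_1$ is adjacent to all of $K:=\Gamma\cap X_2$. Choose $c'\in K$, if possible non-adjacent to some node of $\Gamma\cap X_1$. No piece of the pair $c,c'$ meets both sides. So it suffices to find a node outside $N(c)\cup N(c')$ on each side.

Suppose $X_2\subseteq N(c)\cup N(c')$. Then every node of $X_2$ of the same kind as $c'$ lies in $K$. A node of $X_2$ of the other kind would have all its neighbours in $K\subseteq N(c)$, which is impossible in a reduced hypergraph. Hence $X_2=K$. These nodes have distinct neighbourhoods, all inside $X_1$, so $|X_2|\le2^\rho-1$. This is a contradiction.

If $\Gamma$ is complete bipartite, the same argument applies to $X_1$. Otherwise, a node of $\Gamma\cap X_1$ that is non-adjacent to $c'$ lies outside $N(c)\cup N(c')$. ∎

**Corollary 2.8.** *If $H$ is reduced and has no star split, then every partition of order at most two with $|X_1|,|X_2|\ge6$ is a 2-join.*

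*Proof.* The graph $\Gamma$ is non-empty, and it is disconnected by Lemma 2.7. So it has two components of rank one, and these are complete bipartite.

Suppose a node $p$ of $\Gamma$ has no neighbour on its own side. As $H$ is reduced, $p$ is the only node of its bundle on that side. Moving $p$ across leaves only the other bundle, and Lemma 2.7 gives a star split. ∎

We now state the two decomposition theorems we use.

**Theorem 2.9** (Conforti, Cornuéjols and Rao [4]). *If $H$ is balanced and $A$ is not totally unimodular, then $I(H)$ has a cutset consisting of two adjacent nodes and some of their neighbours.*

Seymour [20] proved that a 3-connected regular matroid is graphic, cographic or $R_{10}$, or has an $R_{12}$ minor. In the last case it has a 3-separation with at least six elements on each side. Together with the two standard representations of $R_{10}$ [19, §19.4], this reads as follows.

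**Theorem 2.10** (Seymour). *If $H$ is connected and $A$ is totally unimodular, then one of the following holds.*

1. *Up to duality, there is a tree with edge set $V$ in which every edge of $H$ forms a path.*
2. *$A$ is a $5\times5$ matrix that has three ones in every column or has a column of ones.*
3. *Some partition of order one has at least two nodes on each side.*
4. *Some partition of order two has at least six nodes on each side.*

**Theorem 2.11.** *A matching covered, uniformable, balanced hypergraph without twins is a single edge, a bipartite graph or the dual of a bipartite graph, or it has a star split or a 2-join.*

*Proof.* Let $H$ be reduced and without star split. Suppose first that $I(H)$ has a cutset $S$ with $\{v,e\}\subseteq S\subseteq N(v)\cup N(e)$, where $v\in e$. Every vertex of $e\setminus\{v\}$ lies in an edge that avoids $v$, and every edge of $\delta(v)\setminus\{e\}$ has a vertex outside $e$. So every component of $I(H)-S$ contains a piece of $(v,e)$, and $(v,e)$ is a star split.

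Thus $A$ is totally unimodular by Theorem 2.9, and Theorem 2.10 applies. Case 2 is impossible, because five vertices cannot be partitioned into triples and no edge contains another. Case 3 contradicts Lemma 2.7. Case 4 gives a 2-join by Corollary 2.8.

In Case 1 we may assume, by duality, that the tree exists for $H$ itself. Suppose it is not a star. Then some $v\in V$ separates two non-empty sets $V',V''$ of tree edges. Every edge of $H$ avoiding $v$ lies within $V'$ or within $V''$. Both occur, since every vertex other than $v$ lies in an edge avoiding $v$. Hence $(v,e)$ is a star split for any $e\in\delta(v)$, a contradiction.

So the tree is a star, and all edges of $H$ have size at most two. An edge of size one meets no other edge, and then $H$ is a single edge. Otherwise $H$ is a graph, which is bipartite because it is balanced. ∎

The dual of a connected bipartite graph has two perfect matchings, given by the colour classes. Blocks have fewer nodes than $H$, and bipartite graphs can be decomposed further along tight cuts. Thus *every admissible hypergraph arises from braces and from hypergraphs with at most two perfect matchings by gluing and adding twins.*

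Each step can be found in polynomial time. For star splits we try all pairs $(v,e)$. If there is none, we minimise the order, which is submodular, for every choice of six nodes on each side, and apply Corollary 2.8. The sets $M,M',T,T'$ are found by linear programming.

## 3 The Perfect Matching Polynomial and Permanents

Given a variable $w_e$ for each edge, write $w^M=\prod_{e\in M}w_e$. The *perfect matching polynomial* is
$$Z_H(w)=\sum_{M\text{ perfect matching of }H}w^M.$$
For a bipartite graph it is a permanent. In this section we reduce $Z_H$ to this case.

The blocks of a star split can overlap heavily, so the number of nodes does not control the size of the decomposition. We use instead the number $\Phi(H)$ of *gaps*, that is, of pairs $(u,f)\in V\times E$ with $u\notin f$. Put $\Psi(H)=\max\{\Phi(H)-25,0\}$.

**Lemma 3.1.** *Let $H$ be reduced with $\Psi(H)>0$, and let $H_1,\dots,H_k$ be the blocks of a star split or a 2-join. Then $\Psi(H_i)<\Psi(H)$ for all $i$, and $\sum_i\Psi(H_i)\le\Psi(H)$.*

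*Proof.* In both cases, every gap of a block is a gap of $H$.

For a star split, a gap of $H_P$ involves a node of $P$ or lies in $R_P\times D_P$. By Lemma 2.2, different blocks have no common gap. Every block has a gap, formed by a node of $P$ with $v$ or $e$. So $\Phi(H_i)<\Phi(H)$ and $\sum_i\Phi(H_i)\le\Phi(H)$.

For a 2-join, the common gaps lie among the at most ten nodes of $Q_1'\cup Q_2'$. So $\Phi(H_1)+\Phi(H_2)\le\Phi(H)+25$. Each block omits a node of $H$. In a reduced hypergraph with at least two edges, every node lies in a gap, since otherwise its neighbourhood would contain another. So again $\Phi(H_i)<\Phi(H)$.

In either case the inequalities for $\Psi$ follow. ∎

A *permanent circuit* has the variables and the constant 1 as inputs. Its gates are additions, multiplications and *permanent gates*. A permanent gate evaluates $Z_G$, for a given bipartite graph $G$, at the values of earlier gates.

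**Theorem 3.2.** *Given a uniformable balanced hypergraph $H$ with a perfect matching, one can construct a permanent circuit for $Z_H$ in polynomial time. The graphs of its permanent gates are topological minors of $I(H)$.*

*Proof.* By Theorem 1.1, linear programming finds the edges that lie in no perfect matching. After deleting them, the components are admissible and $Z_H$ is the product of their polynomials. So assume that $H$ is admissible.

We give a recursive procedure that computes all partial derivatives $Y_f(H,w)=\partial Z_H/\partial w_f$ at once. This suffices, as $Z_H=\sum_{f\in\delta(v)}w_fY_f$ for any vertex $v$.

First we remove twins. Twin vertices have no effect. A class of parallel edges is replaced by one edge carrying the sum of their weights, and its derivative is the derivative for each member of the class. Neither step increases $\Phi$.

If now $\Psi(H)=0$, then $H$ has at most 25 edges and we list its perfect matchings. We also list them if $H$ is the dual of a bipartite graph. If $H$ is a bipartite graph, then $Y_f$ is the permanent gate for $H$ without the ends of $f$.

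Otherwise, by Theorem 2.11 and Lemmas 2.3 and 2.6, $H$ is glued from admissible blocks $H_1,\dots,H_k$. Number them so that $\Psi(H_1)$ is largest. Let $w^{(i)}$ equal $w$ on $E_i$ and 1 on the other edges of $H_i$. Define
$$z_i(\sigma)=\sum_{f\in F_i(\sigma)}w^{(i)}_f\,Y_f(H_i,w^{(i)}),\qquad 
\mu^{(i)}_f=\sum_{\sigma:\,f\in F_i(\sigma)}w^{K(\sigma)}\prod_{j\ne i}z_j(\sigma)\quad\text{for }f\in\delta_{H_i}(v_i),$$
and let $\mu_f^{(i)}=1$ for all other edges of $H_i$. By Definition 1.3,
$$Z_H(w)=\sum_\sigma w^{K(\sigma)}\prod_jz_j(\sigma)=Z_{H_i}(\mu^{(i)}w^{(i)})\qquad\text{for every }i,$$
where weights are multiplied edge by edge. As $\mu^{(i)}$ involves no variable of $E_i$, we obtain
$$Y_g(H,w)=\begin{cases}\mu_g^{(i)}\,Y_g(H_i,\mu^{(i)}w^{(i)})&\text{if }g\in E_i,\\[2pt] \sum_{\sigma:\,K(\sigma)=\{g\}}\prod_jz_j(\sigma)&\text{if }g\notin\bigcup_iE_i.\end{cases}\tag{2}$$

We evaluate (2) in three steps.

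1. For each $i\ge2$, call the procedure on $(H_i,w^{(i)})$. This gives $z_2,\dots,z_k$ and hence $\mu^{(1)}$.
2. Call it on $(H_1,\mu^{(1)}w^{(1)})$. For an edge $f$ at $v_1$, the derivative $Y_f$ does not depend on the weights of the edges at $v_1$. So this call also gives $z_1$, and hence every $\mu^{(i)}$.
3. For each $i\ge2$, call it on $(H_i,\mu^{(i)}w^{(i)})$.

We claim that at most $\Psi(H)^2$ calls in the whole recursion have an input with $\Psi>0$. This is clear if no further call is made. Otherwise write $\psi_i=\Psi(H_i)$. By induction, the number of such calls is at most
$$1+\psi_1^2+2\sum_{i\ge2}\psi_i^2.$$
If $\psi_i=0$ for all $i\ge2$, this is at most $\Psi(H)^2$ because $\psi_1<\Psi(H)$. If not, then Lemma 3.1 and the choice of $H_1$ bound it by
$$\psi_1^2+3\sum_{i\ge2}\psi_i^2\le\Big(\sum_i\psi_i\Big)^2\le\Psi(H)^2.$$

Calls with $\Psi=0$ make no further calls. Each call takes polynomial time outside its subcalls, and $\Psi(H)\le|V||E|$. So the construction takes polynomial time.

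Finally, every graph of a permanent gate arises from $I(H)$ by deleting nodes and suppressing nodes of degree two. ∎

## 4 Algorithmic Consequences

Theorem 3.2 lets us transfer algorithms for bipartite graphs to hypergraphs. We first record why errors and bit lengths stay under control.

By construction, every gate computes a non-zero polynomial with non-negative integer coefficients. Delete from each permanent gate the edges that lie in no perfect matching, and then delete all gates with no path to the output. For the polynomial $p$ of any remaining gate, induction along such a path gives a monomial $m$ such that $Z_H-mp$ has non-negative coefficients. Since $Z_H$ is multilinear with coefficients 0 and 1, we conclude:

$(*)$ *Every gate computes a multilinear polynomial with coefficients 0 and 1. The factors of a product gate, and the factors of any term of a permanent gate, have no variable in common.*

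In particular, gates without variables compute 1, and we replace them by this constant.

**Theorem 4.1.** *There is an FPRAS for the number of perfect matchings of a uniformable balanced hypergraph, also with non-negative rational edge weights.*

*Proof.* Delete the edges of weight zero and test for a perfect matching by linear programming. If there is one, construct the circuit and let $s$ be its number of gates. Put $\eta=\varepsilon/s$.

We evaluate the gates in order, each within a factor $e^{\pm\eta}$ of its exact value on the already computed inputs, keeping $O(\log(1/\eta))$ significant bits. For permanent gates we use the FPRAS for permanents of non-negative matrices [10], with failure probability at most $1/(4s)$. With probability at least $3/4$, no gate fails.

For a gate $g$, let $S(g)$ be the set of non-constant gates with a path to $g$, including $g$ itself if it is non-constant. The variables of each such gate occur in the polynomial of $g$. So by $(*)$, factors of one product or term have disjoint sets $S(\cdot)$.

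Logarithmic errors add up in a product, and a sum of positive terms has at most the largest error of its terms. By induction, $g$ is computed within a factor $e^{\pm\eta|S(g)|}$. The output is therefore within a factor $e^{\pm\varepsilon}$ of $Z_H(w)$.

By $(*)$, the exact value of each gate lies between $\prod_e\min\{1,w_e\}$ and $\prod_e(1+w_e)$. So all numbers have polynomial length. ∎

The class is closed under deleting edges, so the reduction of Jerrum, Valiant and Vazirani [11] also gives an almost uniform sampler. Next we extend Kasteleyn's theorem and the bipartite case of the randomised exact matching algorithm (see [17]).

**Theorem 4.2.** *Let $H$ be uniformable and balanced.*

1. *If $I(H)$ is planar, the perfect matchings of $H$ can be counted exactly in polynomial time.*
2. *Given $R\subseteq E$ and an integer $k$, one can decide in randomised polynomial time whether some perfect matching has exactly $k$ edges in $R$.*

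*Proof.* In the first case all permanent gates have planar graphs, and Kasteleyn's algorithm [14] evaluates them exactly. By $(*)$, all values are integers of size at most $2^{|E|}$.

For the second statement, replace every permanent by the corresponding determinant. In the full expansion of a gate this changes only signs, and by $(*)$ each monomial occurs once. So the new circuit computes $\sum_M\pm w^M$, and it can be evaluated in polynomial time.

Choose the $w_e$ independently and uniformly from $\{1,\dots,2|E|\}$, and multiply $w_e$ by a variable $t$ for $e\in R$. Compute the coefficient of $t^k$ by interpolation. It is zero if no suitable matching exists. Otherwise it is non-zero with probability at least $1/2$, by the Schwartz–Zippel lemma. ∎

We finish with the questions of [2] for hypergraphs that need not be balanced.

**Theorem 4.3.** *It is NP-hard to decide whether a matching covered 3-uniform hypergraph is a hyperbrick.*

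*Proof.* We reduce from three-dimensional matching [12]. Consider $m$ triples on disjoint sets $U_1,U_2,U_3$ of size $n$, where each element $u$ lies in $d(u)\ge1$ triples. Put $L=2m-n$. Let $u^i_1,\dots,u^i_L$ list $U_i$ so that each $u$ appears $2d(u)-1$ times.

The *points* are the given elements and new points $s,t$ and $p_j,q_j,r_j$ for $1\le j\le L$. Put $p_{L+1}=q_0=r_0=s$. The *types* are the given triples and the multisets
$$a_j=\{p_j,q_j,u_j^3\},\qquad b_j=\{u^1_j,u_j^2,r_j\}\qquad(1\le j\le L),$$
$$c_j=\{p_{j+1},q_j,r_j\}\quad(0\le j\le L),\qquad k=\{s,t,t\},\qquad \ell=\{t,t,t\}.$$

Let $x^0$ give multiplicity 1 to $k$ and 2 to every other type. Replace each point by a *class* with one vertex for each of its occurrences under $x^0$. The edges of $H$ are all 3-sets of vertices whose multiset of classes is a type.

The vector $x^0$ gives a perfect matching $M$ that contains every type. Permutations within classes are automorphisms and $H$ is connected, so $H$ is matching covered. Let $S$ be the class of $t$. Its cut consists of the edges of type $k$.

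*The cut of $S$ is tight if and only if the instance has no solution.* The type multiplicities of perfect matchings are exactly the non-negative integer vectors $x$ that use each point as often as $x^0$ does. The equations at $p_j,q_j,r_j$ say that, for a single integer $\zeta$,
$$x(a_j)=x(b_j)=2+\zeta,\qquad x(c_j)=2-\zeta\qquad\text{for all }j.$$
The equations at $s$ and $t$ say that $x(k)=1+3\zeta$ and $x(\ell)=2-2\zeta$. Hence $\zeta\in\{0,1\}$.

The equation at an element $u$ says that the given triples cover it $2d(u)-\zeta(2d(u)-1)$ times. For $\zeta=1$ this number is 1. So a perfect matching with more than one edge of type $k$ exists exactly when the instance has a solution.

*No other non-trivial cut is tight.* Consider a tight cut, and let $f$ be the edge of $M$ that crosses it. Two edges of $M\setminus\{f\}$ that meet a common class lie on the same side. Otherwise, exchanging two of their vertices in that class would give a perfect matching with three crossing edges.

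Every class has vertices outside $f$, and we call their common side the side of the class. Every type except $k$ occurs in $M\setminus\{f\}$, and these types connect all points except $t$. So all classes except possibly $S$ have the same side. If every vertex of $f$ lies on the side of its class, the cut is that of $S$.

Otherwise some $u\in f$ does not. Exchange $u$ with a vertex of its class outside $f$. This creates a crossing edge elsewhere, so the modified $f$ no longer crosses. Hence $u$ is alone on its side within $f$. At most one of the three vertices of $f$ can be alone in this sense, so the other two lie on the sides of their classes.

It follows that all classes meeting $f$ have the same side, as is true for every other edge of $M$. Then all classes have the same side, and the cut has the shore $\{u\}$.

Thus $H$ is a hyperbrick if and only if the instance has a solution. ∎

So non-trivial tight cuts cannot be found in polynomial time unless P = NP. In a graph, the presence of such a cut has a short certificate [7]. Unless NP = coNP, no characterisation of hyperbricks can provide one.

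## 5 Conclusion

The perfect matchings of uniformable balanced hypergraphs reduce to those of braces, and the reduction is efficient enough for counting and sampling. For general uniformable hypergraphs, even recognising the pieces of the tight cut decomposition is NP-hard. Two questions remain.

1. Is the list of braces with more than two perfect matchings independent of the choices made in our decomposition, up to parallel edges?
2. Does Theorem 4.1 extend to uniformable normal hypergraphs, that is, to those with an integral fractional matching polytope?
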